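\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}

\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\up}{\upharpoonright}
\newcommand{\ra}{\rightarrow}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Sn}{\mathsf{S}_n(\kappa)}

\begin{document}
\title{Martin's axiom, triple gaps and products of ccc posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every infinite cardinal $\kappa$, $\MA_\kappa$ holds iff all ccc posets of size at most $\kappa$ are $\sigma$-linked and there is no triple gap of size at most $\kappa$. Another equivalent statement is that all these posets are $\sigma$-3-linked. We also prove that in every ccc forcing extension of $L$, productivity of the ccc implies $\MA_{\omega_1}$.
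\end{abstract}

\maketitle

\section{Introduction}

Martin's axiom for $\kappa$ dense sets, $\MA_\kappa$, says that any $\kappa$ dense subsets of a ccc poset are met by one filter. We write $\MA_\kappa(\Phi)$ for its restriction to posets with a property $\Phi$. Under $\MA_\kappa$, small ccc posets satisfy much stronger chain conditions. An old problem is to find out how little of this strengthening is enough to recover the axiom (see \cite{Bagaria} for a survey).

A subset of a poset is \emph{$n$-linked} if any $n$ or fewer of its elements have a common lower bound, and \emph{centered} if it is $n$-linked for all $n$. Countable unions of such sets are called \emph{$\sigma$-$n$-linked} and \emph{$\sigma$-centered}, and \emph{linked} means 2-linked. We use three kinds of fragments.
\begin{itemize}
\item $\ms{K}_n$: each uncountable subset of a ccc poset contains an uncountable $n$-linked set.
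\item $C(\omega_1)$: the ccc is productive.
\item P$_\kappa(\Phi\ra\Psi)$: each poset of size $\leq\kappa$ with property $\Phi$ has property $\Psi$.
\end{itemize}

Todorcevic and Velickovic \cite{TV} showed that $\MA_\kappa$ is equivalent to P$_\kappa$(ccc$\ra\sigma$-centered), and that $\MA_{\omega_1}$ holds as soon as all uncountable ccc posets have uncountable centered subsets. Peng \cite[Theorem 1]{Peng} recently proved that
\[\ms{K}_3\text{ implies }\MA_{\omega_1}.\]

His paper leaves two directions open. The first concerns $\kappa>\omega_1$. His reduction of centered sets to 3-linked sets depends on a coherent function on $[\omega_1]^2$, and only the step concerning $\mathfrak t$ is extended to larger cardinals in \cite[Section 10]{Peng}. The second concerns dimension 2: \cite[Question 1]{Peng} asks whether $\MA_{\omega_1}$ follows from any statement in the chain
\[\text{P$_{\omega_1}$(ccc$\ra\sigma$-linked)}\Rightarrow\ms{K}_2\Rightarrow C(\omega_1).\]
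We strengthen Peng's theorem in both directions.

\subsection{Any number of dense sets}

We need the multiple gaps of Avil\'es and Todorcevic \cite{AvT}. Two families of sets are \emph{orthogonal} if each member of one has finite intersection with each member of the other. Pairwise orthogonal families $\mc{A}_0,\dots,\mc{A}_{n-1}$ of subsets of a countable set are \emph{separated} if there are sets $c_i$ such that
\[\bigcap_{i<n}c_i=\emptyset\quad\text{and}\quad a\setminus c_i\text{ is finite for all }i<n,\ a\in\mc{A}_i.\]
Otherwise they form an \emph{$n$-gap}, whose \emph{size} is $|\bigcup_{i<n}\mc{A}_i|$. A \emph{triple gap} is a 3-gap.

\begin{thm}\label{thm main}
For every infinite cardinal $\kappa$, the following statements are equivalent.
\begin{enumerate}
\item $\MA_\kappa$.
\item Every ccc poset of size $\leq\kappa$ is $\sigma$-3-linked.
\item Every ccc poset of size $\leq\kappa$ is $\sigma$-linked, and there is no triple gap of size $\leq\kappa$.
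\end{enumerate}
\end{thm}

So the full Martin's axiom holds iff every ccc poset of size less than the continuum is $\sigma$-3-linked. The theorem is also new for $\kappa=\omega_1$. Statement (3) makes only a 2-dimensional demand on general ccc posets, and it follows quickly from $\ms{K}_3$ (Proposition \ref{prop K3}). Thus Peng's theorem is a corollary.

Theorem \ref{thm main} rests on an analogue of Bell's theorem for $\sigma$-$n$-linked posets. Avil\'es and Todorcevic showed that $\MA_\kappa(\sigma$-$n$-linked) excludes $(n+1)$-gaps of size $\leq\kappa$. We prove a converse.

\begin{thm}\label{thm linked}
For every infinite cardinal $\kappa$ and $n\geq2$, the following statements are equivalent.
\begin{enumerate}
\item $\MA_\kappa(\sigma$-$n$-linked$)$.
\item {\rm P}$_\kappa(\sigma$-$n$-linked$\,\ra\sigma$-$(n+1)$-linked$)$.
\item $\mathfrak b>\kappa$ and there is no $(n+1)$-gap of size $\leq\kappa$.
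\end{enumerate}
For $n=2$, the clause $\mathfrak b>\kappa$ can be omitted. So the least size of a triple gap is the least $\kappa$ for which $\MA_\kappa(\sigma$-linked$)$ fails.
\end{thm}

For $\kappa=\omega_1$, the equivalence of (1) and (2) is in \cite{Peng}. Our proof has four steps.
\begin{enumerate}[($\bigstar$1)]
\item Both (2) and (3) imply a partition principle $\Sn$ about sequences in a countable graph.
\item $\Sn$ implies $\mathfrak p>\kappa$.
\item If $\mathfrak p>\kappa$, conditions can be coded by sequences of finite sets so that a lower bound exists whenever a few points meet all the codes at each coordinate.
\item With this coding, $\Sn$ raises the degree of linkedness by one. Once every finite degree is reached, it gives $\sigma$-centeredness.
\end{enumerate}

\subsection{Dimension two}

In a large class of models, no 3-dimensional assumption is needed.

\begin{thm}\label{thm L}
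In every ccc forcing extension of $L$, $C(\omega_1)$ implies $\MA_{\omega_1}$. In particular, $\ms{K}_2$ is equivalent to $\MA_{\omega_1}$ in every such extension.
\end{thm}

So all three parts of \cite[Question 1]{Peng} have positive answers in these models. Fragments of $\MA_{\omega_1}$ are usually separated by ccc forcing over an arbitrary model of GCH, as in \cite[Theorem 6]{Peng}. Theorem \ref{thm L} shows that no such construction separates $C(\omega_1)$ or $\ms{K}_2$ from $\MA_{\omega_1}$. We do not settle whether these implications are provable in ZFC.

The proof isolates a \emph{laminar Kurepa family}. Such a family exists in $L$, survives ccc forcing, and is all that we use about $L$. The closest earlier result is in \cite{PengCH}. There Peng forces a thin Kurepa family and uses it to obtain a strong coloring after ccc forcing followed by forcing with a coherent Suslin tree. Theorem \ref{thm L} applies to an arbitrary failure of $\MA_{\omega_1}$. The use of uncountable families of finite sets to make an object ccc indestructible goes back to Abraham and Todorcevic \cite{AbT}.

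\subsection{Contents and organization}

Section 3 contains ($\bigstar$1) and ($\bigstar$2), and Section 4 contains ($\bigstar$3). In Section 5 we carry out ($\bigstar$4) and prove Theorems \ref{thm main} and \ref{thm linked}. Sections 6 and 7 prove Theorem \ref{thm L} and do not depend on Sections 3--5. In Section 8 we observe that $C(\omega_1)$ always fails after forcing with a complete coherent Suslin tree, and we state what remains open.

\section{Preliminary}

From now on, $\kappa$ is an infinite cardinal and $2\leq n<\omega$. ``Almost all'' means all but finitely many, and $\subseteq^*$ and $=^*$ are inclusion and equality modulo finite sets. Posets are non-empty and graphs have no loops. A set $J$ \emph{pierces} a family of sets if it meets each member. The cardinals $\mathfrak b$, $\mathfrak p$ and $\mathfrak t$ are the bounding, pseudointersection and tower numbers. Recall that $\mathfrak t$ is regular and uncountable and that $\mathfrak t\leq\mathfrak b$.

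The following known results will be used.

\begin{thm}\label{thm known}
\begin{enumerate}
\item (\cite{Bell}, \cite{MS}) $\MA_\kappa(\sigma$-centered$)$ holds iff $\kappa<\mathfrak p$, and $\mathfrak p=\mathfrak t$.
\item (\cite[Corollary 21]{AvT}) Under $\MA_\kappa(\sigma$-$n$-linked$)$, there is no $(n+1)$-gap of size $\leq\kappa$.
\item (\cite[Theorem 3.4]{TV}) If all uncountable ccc posets have uncountable centered subsets, then $\MA_{\omega_1}$ holds.
\item (\cite[Corollary 2.6]{TV}, \cite{T86}) $\ms{K}_3$ implies {\rm P}$_{\omega_1}($ccc$\,\ra\sigma$-linked$)$ and $\mathfrak b>\omega_1$.
\end{enumerate}
\end{thm}

We also need a standard fact. Part (1) comes from applying the axiom to the finite support product of countably many copies of the poset. Part (2) comes from passing to an elementary substructure of size $\leq\kappa$.

\begin{fact}\label{fact standard}
Let $\Phi$ be ccc or $\sigma$-$n$-linked.
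\begin{enumerate}
\item $\MA_\kappa(\Phi)$ implies {\rm P}$_\kappa(\Phi\ra\sigma$-centered$)$.
\item $\MA_\kappa(\Phi)$ follows from its restriction to posets of size $\leq\kappa$.
\end{enumerate}
\end{fact}

\section{A partition principle from separating gaps}

\begin{defn}
Let $V$ be a countable graph. A family $\langle v_x:x\in X\rangle$ of elements of $V^\omega$ is \emph{eventually independent} if for all $x,y\in X$, the vertices $v_x(k)$ and $v_y(k)$ are adjacent for only finitely many $k$. A set $Y\subseteq X$ is \emph{$n$-narrow} if there is no $k$ for which $\{v_x(k):x\in Y\}$ contains a clique of size $n+1$.

$\Sn$ says that for every such family with $|X|\leq\kappa$, the set $X$ is a countable union of $n$-narrow sets.
\end{defn}

\subsection{Obtaining $\Sn$}

\begin{lem}\label{lem poset}
For an eventually independent family, the poset $\mc Q$ of finite $n$-narrow sets, ordered by $\supseteq$, is $\sigma$-$n$-linked. Consequently, statement {\rm(2)} of Theorem \ref{thm linked} implies $\Sn$.
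\end{lem}
\begin{proof}
For $F\in\mc Q$, write $F_k=\{v_x(k):x\in F\}$ and choose $N_F$ such that $F_k$ contains no edge for $k\geq N_F$. Partition $\mc Q$ into countably many classes according to the sequence $\langle F_k:k<N_F\rangle$.

Let $E$ be the union of at most $n$ members of the class of $F$. For $k<N_F$ we have $E_k=F_k$. For $k\geq N_F$, the set $E_k$ is a union of at most $n$ sets without edges. So $E\in\mc Q$, and each class is $n$-linked.

All singletons belong to $\mc Q$. If $H\subseteq\mc Q$ is $(n+1)$-linked, then $\{x:\{x\}\in H\}$ is $n$-narrow. This gives the second assertion.
\end{proof}

\begin{lem}\label{lem gap}
If $\mathfrak b>\kappa$ and there is no $(n+1)$-gap of size $\leq\kappa$, then $\Sn$ holds.
\end{lem}
\begin{proof}
Fix an eventually independent family with $|X|\leq\kappa$. By $\mathfrak b>\kappa$, there are finite sets $V_k\subseteq V$ such that for each $x$, $v_x(k)\in V_k$ for almost all $k$. Let $W$ be the set of pairs $(k,s)$ where $s\in V_k^{n+1}$ lists a clique of size $n+1$. For $x\in X$ and $i\leq n$, put
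\[a^i_x=\{(k,s)\in W:s(i)=v_x(k)\}.\]
If $i\neq j$ and $(k,s)\in a^i_x\cap a^j_y$, then $v_x(k)$ is adjacent to $v_y(k)$. So the families $\{a^i_x:x\in X\}$, $i\leq n$, are pairwise orthogonal. Let $c_0,\dots,c_n$ separate them.

Choose $k_x$ such that for all $k\geq k_x$, we have $v_x(k)\in V_k$, and $(k,s)\in a^i_x$ implies $(k,s)\in c_i$. Partition $X$ according to the finite sequence $v_x\up k_x$. Let $Y$ be a class, with common value $k^*$ of $k_x$. For $k<k^*$, the set $\{v_x(k):x\in Y\}$ is a singleton. If $k\geq k^*$ and $s$ lists a clique of size $n+1$ in this set, then $(k,s)\in\bigcap_{i\leq n}c_i$, which is impossible. So $Y$ is $n$-narrow.
\end{proof}

The next lemma uses a variant of the gaps on trees from \cite{AvT}.

\begin{lem}\label{lem b}
If there is no triple gap of size $\leq\kappa$, then $\mathfrak b>\kappa$.
\end{lem}
\begin{proof}
Fix $X\subseteq\omega^\omega$ of size $\leq\kappa$. For $x\in X$, define subsets of $\omega^{<\omega}\times\omega$ by
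\begin{gather*}
a^0_x=\{(x\up k,l):x(k)<l\},\qquad a^1_x=\{(x\up k,l):x(k)=l\},\\
a^2_x=\{(x\up k,l):x(k)>l\}.
\end{gather*}
Suppose $i\neq j$ and $(u,l)\in a^i_x\cap a^j_y$. Then $x\neq y$, $u$ is their longest common initial segment, and $l\leq\max\{x(|u|),y(|u|)\}$. So we have three pairwise orthogonal families. Let $c_0,c_1,c_2$ separate them.

Choose $k_x$ such that $|u|<k_x$ whenever $i<3$ and $(u,l)\in a^i_x\setminus c_i$. Partition $X$ according to $x\up k_x$. Suppose $x_0,x_1,x_2$ lie in one class, extend $u$, and satisfy $x_0(|u|)<x_1(|u|)<x_2(|u|)$. Then $|u|\geq k_{x_0}$, and hence $(u,x_1(|u|))\in c_0\cap c_1\cap c_2$, a contradiction. So the initial segments of each class form a finitely branching tree. Thus each of the countably many classes is pointwise bounded, and $X$ is bounded modulo finite.
\end{proof}

\subsection{$\Sn$ implies $\mathfrak p>\kappa$}

This subsection adapts the arguments of \cite[Subsection 3.2]{Peng}. The first of them is due to Todorcevic \cite{T86}.

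\begin{lem}\label{lem tree}
Assume $\Sn$. Every $X\subseteq\omega^\omega$ of size $\leq\kappa$ is a countable union of sets $Y$ such that $|\{x(k):x\in Y\}|\leq n^{k+1}$ for all $k$. In particular, $\mathfrak b>\kappa$.
\end{lem}
\begin{proof}
Join two distinct elements of $\omega^{<\omega}$ if they are immediate successors of the same node. The sequences $v_x(k)=x\up(k+1)$ form an eventually independent family. In the tree of initial segments of an $n$-narrow set, each node has at most $n$ immediate successors.
\end{proof}

\begin{lem}\label{lem p}
$\Sn$ implies $\mathfrak p>\kappa$.
\end{lem}
\begin{proof}
Suppose not. Then $\mathfrak t\leq\kappa$. Let $\langle t_\alpha:\alpha<\mathfrak t\rangle$ be a $\subseteq^*$-decreasing sequence in $[\omega]^\omega$ without an infinite pseudointersection. Since $\mathfrak b>\kappa$, there is a partition of $\omega$ into finite intervals $I_k$ such that each $t_\alpha$ meets almost all $I_k$.

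Join two elements of $[\omega]^{<\omega}$ if they are $\subseteq$-incomparable. The sequences $v_\alpha(k)=t_\alpha\cap I_k$ form an eventually independent family. So there is a cofinal $n$-narrow set $Y\subseteq\mathfrak t$. For each $k$, at most $n$ of the non-empty sets $t_\alpha\cap I_k$, $\alpha\in Y$, are minimal among them. Pick one point from each minimal set. As $Y$ is cofinal, this shows that the following holds for $m=n$.
\begin{itemize}
\item[$(*)_m$] There are $A\in[\omega]^\omega$ and sets $J_k\subseteq I_k$ of size $\leq m$ such that each $t_\alpha$ meets $J_k$ for almost all $k\in A$.
\end{itemize}
Take the least $m$ satisfying $(*)_m$, together with witnesses. The set $\bigcup_{k\in A}J_k$ is infinite, so it is not a pseudointersection. Hence $A'=\{k\in A:J_k\not\subseteq t_\alpha\}$ is infinite for some $\alpha$. Since the sequence is decreasing, each $t_\beta$ meets $J_k\cap t_\alpha$ for almost all $k\in A'$. This gives $(*)_{m-1}$, a contradiction.
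\end{proof}

\section{Coding a poset by sequences of finite sets}

As in \cite[Section 4]{Peng}, we obtain a code from a $\sigma$-centered poset of finite approximations, in which isomorphic approximations are amalgamated. Our code records, at each amalgamation, which of the amalgamated sets contain a given point. These sets may intersect in any pattern, so no special structure on $\kappa$ is required.

\begin{prop}\label{prop code}
Assume $\kappa<\mathfrak p$. Let $\pp$ be a poset of size $\leq\kappa$, and let $w:\omega\ra\omega\setminus2$ be such that $\pp$ is $\sigma$-$w(k)$-linked for every $k$. Then there are $c:\pp\ra\omega$ and $S:\pp\times\omega\ra[\omega]^{<\omega}\setminus\{\emptyset\}$ with the following properties.
\begin{enumerate}[(i)]
\item For all $p,p'\in\pp$, $S(p,k)\cap S(p',k)\neq\emptyset$ for almost all $k$.
\item Suppose $F\subseteq\pp$ is finite, $c$ is constant on $F$, and for every $k$, some set of size $\leq w(k)$ pierces $\{S(p,k):p\in F\}$. Then $F$ has a lower bound.
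\end{enumerate}
\end{prop}

Let $\mc C$ be the collection of finite subsets of $\pp$ that have a lower bound. For each $k$, cover $\pp$ by $w(k)$-linked sets $P_{k,i}$, $i<\omega$. For $F\in\mc C$, let $\tau_k(F)$ be the least $i$ such that $F$ has a lower bound in $P_{k,i}$. Put $\tau_k(F)=-1$ for the other finite sets. Then
\begin{enumerate}[(I)]
\item the union of at most $w(k)$ members of $\mc C$ with the same value of $\tau_k$ belongs to $\mc C$.
\end{enumerate}

Let $\mc Q$ consist of all $q=(D_q,\ell_q,c_q,S_q)$ satisfying the following conditions.
\begin{enumerate}[(a)]
\item $D_q\subseteq\pp$ is finite and non-empty, $\ell_q<\omega$, $c_q:D_q\ra\omega$, and $S_q:D_q\times\ell_q\ra[\omega]^{<\omega}\setminus\{\emptyset\}$.
\item Call $F\subseteq D_q$ \emph{$q$-admissible} if $c_q$ is constant on $F$ and for every $k<\ell_q$, some set of size $\leq w(k)$ pierces $\{S_q(p,k):p\in F\}$. Every $q$-admissible set belongs to $\mc C$.
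\end{enumerate}
Put $q'\leq q$ if $D_{q'}\supseteq D_q$, $\ell_{q'}\geq\ell_q$, $c_{q'}\supseteq c_q$, $S_{q'}\supseteq S_q$, and
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item $\bigcap_{p\in D_q}S_{q'}(p,k)\neq\emptyset$ whenever $\ell_q\leq k<\ell_{q'}$.
\end{enumerate}
This relation is transitive.

\begin{lem}\label{lem centered}
$\mc Q$ is $\sigma$-centered, and every $q\in\mc Q$ has an extension $q'$ with $\ell_{q'}=\ell_q+1$.
\end{lem}

We first derive the proposition from the lemma.

\begin{proof}[Proof of Proposition \ref{prop code}]
Any $p\notin D_q$ can be added to $D_q$. Give it a value of $c$ outside the range of $c_q$, and put $S(p,k)=\{0\}$ for $k<\ell_q$. The only new admissible set is $\{p\}$. So the sets $\{q:p\in D_q\}$ are dense. By Lemma \ref{lem centered}, so are the sets $\{q:\ell_q>k\}$. By Theorem \ref{thm known} (1), some filter $G$ meets all of them. Let $c=\bigcup_{q\in G}c_q$ and $S=\bigcup_{q\in G}S_q$.

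For (i), take $q\in G$ with $p,p'\in D_q$. Given $k\geq\ell_q$, apply (c) to some $q'\leq q$ in $G$ with $\ell_{q'}>k$. For (ii), take $q\in G$ with $F\subseteq D_q$. Then $F$ is $q$-admissible, so $F\in\mc C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem centered}]
Since $\kappa<2^\omega$, we may fix distinct reals $r_p\in2^\omega$ for $p\in\pp$. Given $q$, list $D_q$ as $p_0,\dots,p_{d-1}$ in the lexicographic order of these reals. Let $N$ be least such that the sequences $r_{p_j}\up N$ are distinct. The \emph{type} of $q$ consists of $d$, $\ell_q$ and the following data:
\begin{itemize}
\item $r_{p_j}\up N$, $c_q(p_j)$ and $S_q(p_j,k)$, as functions of $j<d$ and $k<\ell_q$;
\item $\tau_{\ell_q}(\{p_j:j\in I\})$, as a function of $I\subseteq d$.
\end{itemize}
There are countably many types.

Suppose $q_0,\dots,q_{h-1}$ have the same type, where $h\geq1$. Write $\ell=\ell_{q_i}$ and $D_{q_i}=\{p^i_j:j<d\}$. If $p^i_j=p^{i'}_{j'}$, then $j=j'$, because the initial segments of the reals are part of the type. So $\bigcup_ic_{q_i}$ and $\bigcup_iS_{q_i}$ are functions. Define $q$ by $D_q=\bigcup_iD_{q_i}$, $\ell_q=\ell+1$, $c_q=\bigcup_ic_{q_i}$, and by extending $\bigcup_iS_{q_i}$ with
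\[S_q(p,\ell)=\{i<h:p\in D_{q_i}\}.\]

We verify (b). Let $F$ be $q$-admissible, and put
\[I=\{j<d:p^i_j\in F\text{ for some }i<h\},\qquad F_i=\{p^i_j:j\in I\}.\]
Each of the functions $c_q$ and $S_q(\cdot,k)$, $k<\ell$, takes the same set of values on $F_i$ as on $F$. So $F_i$ is $q_i$-admissible, and $F_i\in\mc C$. Since the types agree, $\tau_\ell(F_i)$ does not depend on $i$.

Let $J\subseteq h$ have size $\leq w(\ell)$ and pierce $\{S_q(p,\ell):p\in F\}$. Each $p\in F$ lies in $D_{q_i}$ for some $i\in J$, and then $p\in F_i$. Thus $F\subseteq\bigcup_{i\in J}F_i$, and $F\in\mc C$ by (I).

So $q\in\mc Q$. Since $i\in S_q(p,\ell)$ for all $p\in D_{q_i}$, we have $q\leq q_i$ for each $i$. Hence the conditions of any one type form a centered set. The case $h=1$ gives the second assertion.
\end{proof}

\section{$\Sn$ implies $\MA_\kappa(\sigma$-$n$-linked$)$}

\begin{lem}\label{lem up}
Assume $\Sn$ and $m\geq n$. Then every $\sigma$-$m$-linked poset $\pp$ of size $\leq\kappa$ is $\sigma$-$(m+1)$-linked.
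\end{lem}
\begin{proof}
By Lemma \ref{lem p}, Proposition \ref{prop code} applies. Take $c$ and $S$ for the constant function $w(k)=m$. Join two non-empty finite subsets of $\omega$ if they are disjoint. By Proposition \ref{prop code} (i), the sequences $v_p(k)=S(p,k)$ form an eventually independent family. So $\pp$ is a countable union of $n$-narrow sets on which $c$ is constant.

Let $Y$ be one of these sets, let $F\subseteq Y$ have size $\leq m+1$, and fix $k$. If $|F|\leq m$, then $m$ points suffice to pierce $\{S(p,k):p\in F\}$. If $|F|=m+1\geq n+1$, then narrowness gives distinct $p,p'\in F$ with $S(p,k)\cap S(p',k)\neq\emptyset$. One point serves both, so again $m$ points suffice. By Proposition \ref{prop code} (ii), $F$ has a lower bound.
\end{proof}

\begin{lem}\label{lem final}
Assume $\Sn$. Then every $\sigma$-$n$-linked poset $\pp$ of size $\leq\kappa$ is $\sigma$-centered.
\end{lem}
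\begin{proof}
By Lemma \ref{lem up} and induction, $\pp$ is $\sigma$-$m$-linked for every $m$. Apply Proposition \ref{prop code} once more, now with $w(k)=n^{k+1}$. Let $x_p(k)=\min S(p,k)$. By Lemma \ref{lem tree}, $\pp$ is a countable union of sets $Y$ such that $c$ is constant on $Y$ and $J_k=\{x_p(k):p\in Y\}$ has size $\leq w(k)$ for every $k$. As $J_k$ pierces $\{S(p,k):p\in Y\}$, each such $Y$ is centered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm linked}]
(1) implies (2) by Fact \ref{fact standard} (1), and it implies (3) by Theorem \ref{thm known} (1)--(2). By Lemmas \ref{lem poset} and \ref{lem gap}, each of (2) and (3) implies $\Sn$. Under $\Sn$, Lemma \ref{lem p} gives $\MA_\kappa(\sigma$-centered). Then (1) follows from Lemma \ref{lem final} and Fact \ref{fact standard} (2). The assertion about $n=2$ follows from Lemma \ref{lem b}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
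(1) implies (2) by Fact \ref{fact standard} (1), and (2) implies (3) by Theorem \ref{thm linked} for $n=2$. Assume (3). By Theorem \ref{thm linked}, $\MA_\kappa(\sigma$-linked) holds. It applies to every ccc poset of size $\leq\kappa$, so (1) follows from Fact \ref{fact standard} (2).
\end{proof}

We now check that Theorem \ref{thm main} contains \cite[Theorem 1]{Peng}.

\begin{prop}\label{prop K3}
$\ms{K}_3$ implies statement {\rm(3)} of Theorem \ref{thm main} for $\kappa=\omega_1$.
\end{prop}
\begin{proof}
By Theorem \ref{thm known} (4), it remains to separate pairwise orthogonal families $\mc A_i=\{a^i_\alpha:\alpha<\omega_1\}$, $i<3$, of subsets of $\omega$, and we may use $\mathfrak b>\omega_1$.

Recall that if a countable family is orthogonal to a family of size $<\mathfrak b$, then some set orthogonal to the latter almost contains every member of the former. So we can recursively choose a set $b^i_\alpha$ which almost contains $a^i_\alpha$ and all $b^i_\beta$, $\beta<\alpha$, and which for $j\neq i$ is orthogonal to $\mc A_j$ and to the sets $b^j_\beta$ already chosen. After finite changes, $b^0_\alpha,b^1_\alpha,b^2_\alpha$ are pairwise disjoint.

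Let $V$ consist of a triangle $\{0,1,2\}$ and an isolated vertex 3. Put $v_\alpha(k)=i$ if $k\in b^i_\alpha$, and $v_\alpha(k)=3$ if there is no such $i$. This family is eventually independent. Applying $\ms K_3$ to the singletons in the poset of Lemma \ref{lem poset}, we get an uncountable 2-narrow set $Y$. The sets $c_i=\bigcup_{\alpha\in Y}b^i_\alpha$ separate the three families.
\end{proof}

\section{Constructing two ccc posets from a laminar Kurepa family}

In this section we derive $\MA_{\omega_1}$ from $C(\omega_1)$ and a guessing principle. Two ingredients are adapted from Peng's damage control method (\cite{Peng25}, \cite[Sections 7 and 9]{Peng}). These are nested families of finite sets, and finite configurations that have no homogeneous transversal. He uses them to preserve a coloring along an iteration, and remarks in \cite[Section 3]{PengCH} that the underlying structure can be built from suitable Kurepa families. We use them to construct a new coloring from a given poset.

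\begin{defn}
A \emph{block} is a sequence $B=\langle(a^B_j,E^B_j):j<N\rangle$ such that $2\leq N<\omega$, the $E^B_j$ are pairwise disjoint finite subsets of $\omega_1$, and $\emptyset\neq a^B_j\subseteq E^B_j$. The $E^B_j$ are its \emph{cells}, the $a^B_j$ are its \emph{cores}, and $s(B)=\bigcup_{j<N}E^B_j$ is its \emph{support}. Let $\mc B$ be a set of blocks.
\begin{itemize}
\item $\mc B\up\alpha=\{B\in\mc B:s(B)\subseteq\alpha\}$.
\item $\mc B$ is \emph{non-overlapping} if for any two distinct members, the support of one lies entirely below the support of the other.
\item $\mc B$ is \emph{laminar} if for any two distinct members, either the supports are disjoint or the support of one is contained in a cell of the other.
\item $\mc B$ is \emph{rich} if for every $\gamma<\omega_1$ and every partition of $\omega_1\setminus\gamma$ into finite pieces, there is $B\in\mc B$ each of whose cells is a union of pieces.
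\end{itemize}
\end{defn}

\begin{defn}
Let $\mathbb F$ be a collection of non-overlapping sets of blocks. For a limit ordinal $\alpha<\omega_1$, let $\mathbb F_\alpha$ consist of those sets $\mc B\up\alpha$, $\mc B\in\mathbb F$, whose supports have union cofinal in $\alpha$. We call $\mathbb F$ a \emph{laminar Kurepa family} if the following conditions hold.
\begin{enumerate}[{\rm (L1)}]
\item For every rich $\mc T$, there is $\mc B\in\mathbb F$ such that $\mc B\cap\mc T$ is uncountable.
\item Every $\mathbb F_\alpha$ is countable.
\item For $\mc A,\mc A'\in\mathbb F_\alpha$, there is $\gamma<\alpha$ such that $\{B\in\mc A\cup\mc A':\min s(B)\geq\gamma\}$ is laminar.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm LK}
If there is a laminar Kurepa family, then $C(\omega_1)$ implies $\MA_{\omega_1}$.
\end{thm}

For the next three lemmas, fix a non-empty $\mc C\subseteq[\omega_1]^{<\omega}$ that is closed under subsets and such that $[Y]^{<\omega}\not\subseteq\mc C$ for all uncountable $Y$. Call a block \emph{proper} if its cores belong to $\mc C$ and every member of $\mc C$ is disjoint from at least two of its cells. A function \emph{splits} a block if it is constantly 0 on some core and constantly 1 on some core.

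\begin{lem}\label{lem rich}
Let $X\subseteq\mc C$ be an uncountable family of pairwise disjoint non-empty sets. Then the set $\mc T_X$ of proper blocks with all cores in $X$ is rich.
\end{lem}
\begin{proof}
Fix a partition of some $\omega_1\setminus\gamma$ into finite pieces. For $a\in X$ disjoint from $\gamma$, let $E_a$ be the union of the pieces meeting $a$. If $E_b$ meets $E_a$, then $b$ meets $E_a$, and this happens for only finitely many $b$. So there is an uncountable $X'\subseteq X$ such that the $E_a$, $a\in X'$, are defined and pairwise disjoint.

We claim that there is a finite $u\subseteq X'$ such that no member of $\mc C$ meets all the $E_a$, $a\in u$. Otherwise, the closed sets $\{f:f[u]\in\mc C\}$ in the compact space $\prod_{a\in X'}E_a$ have the finite intersection property. A function in their intersection has an uncountable range $Y$ with $[Y]^{<\omega}\subseteq\mc C$, a contradiction.

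The same argument gives such a set $u'\subseteq X'\setminus u$. The pairs $(a,E_a)$, $a\in u\cup u'$, form a block in $\mc T_X$ whose cells are unions of pieces.
\end{proof}

\begin{lem}\label{lem finite}
Let $\mc L$ be a finite laminar set of proper blocks, $g\in\mc C$ and $i<2$. Then some $d:\omega_1\ra2$ splits every member of $\mc L$ and is constantly $i$ on $g$.
\end{lem}
\begin{proof}
We use induction on $|\mc L|$, for all $g$ and $i$ at once. If $\mc L=\emptyset$, take a constant function. Otherwise, choose $B\in\mc L$ with $\subseteq$-maximal support, and choose $j_0\neq j_1$ such that $g$ is disjoint from $E^B_{j_0}$ and $E^B_{j_1}$.

By induction, there are functions $d_0,d_1,d_2$, each splitting all members of $\mc L\setminus\{B\}$, such that $d_0$ is 0 on $a^B_{j_0}$, $d_1$ is 1 on $a^B_{j_1}$, and $d_2$ is $i$ on $g$. Let $d$ agree with $d_0$ on $E^B_{j_0}$, with $d_1$ on $E^B_{j_1}$, and with $d_2$ elsewhere. Then $d$ splits $B$ and is $i$ on $g$. The support of any other member of $\mc L$ is contained in one cell of $B$ or is disjoint from $s(B)$. On that support $d$ agrees with one of $d_0,d_1,d_2$, so $d$ splits this member too.
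\end{proof}

\begin{lem}\label{lem coherent}
Let $\mathbb F$ be a laminar Kurepa family. There are $f_\alpha:\alpha\ra2$, $\alpha<\omega_1$, such that
\begin{enumerate}[(i)]
\item $f_\alpha\up\beta=^*f_\beta$ for $\beta<\alpha$;
\item for every $\mc B\in\mathbb F$, $f_\alpha$ splits almost all proper blocks in $\mc B\up\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
We proceed by recursion. At a successor step, extend the previous function arbitrarily; each $\mc B$ gains at most one block.

Let $\alpha$ be a limit ordinal. By (L2), list $\mathbb F_\alpha\cup\{\emptyset\}$ as $\langle\mc A_m:m<\omega\rangle$, allowing repetitions. Since $\mc A_m$ is non-overlapping,
\begin{enumerate}
\item for $\beta<\alpha$, the supports of members of $\mc A_m$ that meet $\beta$ have a common bound below $\alpha$.
\end{enumerate}
By (1) and (L3), there is an increasing sequence $\langle\alpha_m:m<\omega\rangle$ cofinal in $\alpha$ such that $\{B\in\bigcup_{l\leq m}\mc A_l:s(B)\not\subseteq\alpha_m\}$ is laminar for each $m$. Put
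\[\mc L_m=\{B\in\mc A_m:B\text{ is proper and }\min s(B)\geq\alpha_m\},\qquad\mc L=\bigcup_{m<\omega}\mc L_m.\]
If $l\leq m$ and a member of $\mc L_l$ and a member of $\mc L_m$ have intersecting supports, then neither support is contained in $\alpha_m$. So $\mc L$ is laminar. Moreover,
\begin{enumerate}\setcounter{enumi}{1}
\item for $\beta<\alpha$, only finitely many $\mc L_m$ have a member whose support meets $\beta$.
\end{enumerate}
Hence each ordinal lies in the supports of only finitely many members of $\mc L$. Call the $\subseteq$-maximal supports \emph{components}. They are pairwise disjoint, every support is contained in one of them, and each contains the supports of only finitely many members of $\mc L$.

Patch together the functions $f_{\alpha_m}$ to get $d:\alpha\ra2$ with $d\up\beta=^*f_\beta$ for all $\beta<\alpha$. Call a component \emph{defective} if it contains the support of a member of $\mc L$ that $d$ does not split.\medskip

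\textbf{Claim.} Each $\beta<\alpha$ meets only finitely many defective components.
\begin{proof}[Proof of Claim.]
By (1) and (2), the components meeting $\beta$ are contained in some $\beta'<\alpha$. By (2), $\mc L\up\beta'$ is covered by finitely many sets $\mc B\up\beta'$ with $\mc B\in\mathbb F$. By (ii) at $\beta'$ and $d\up\beta'=^*f_{\beta'}$, the function $d$ splits almost all members of $\mc L\up\beta'$.
\end{proof}

Using Lemma \ref{lem finite} with $g=\emptyset$, redefine $d$ on each defective component so that all members of $\mc L$ supported in it are split. Let $f_\alpha$ be the result. It splits every member of $\mc L$, and (i) holds by the claim.

To see (ii), fix $\mc B\in\mathbb F$. By (i) and the induction hypothesis, $f_\alpha$ splits almost all proper blocks in $\mc B\up\beta$ for each $\beta<\alpha$. This suffices if $\mc B\up\alpha\notin\mathbb F_\alpha$. If $\mc B\up\alpha=\mc A_m$, then all but at most one of its proper blocks belong to $(\mc B\up\alpha_m)\cup\mc L_m$, and (ii) follows again.
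\end{proof}

We finish with a pair of posets of the kind used by Galvin \cite{Galvin}.

\begin{proof}[Proof of Theorem \ref{thm LK}]
Let $\mathbb F$ be a laminar Kurepa family, and suppose that $C(\omega_1)$ holds while $\MA_{\omega_1}$ fails. By Theorem \ref{thm known} (3), there is an uncountable ccc poset $\pp$ with no uncountable centered subset. Fix distinct $p_\alpha\in\pp$ for $\alpha<\omega_1$, and let
\[\mc C=\{F\in[\omega_1]^{<\omega}:\{p_\alpha:\alpha\in F\}\text{ has a lower bound}\}.\]
Take $\langle f_\alpha:\alpha<\omega_1\rangle$ from Lemma \ref{lem coherent}. For $i<2$, let
\[\mc Q_i=\{F\in\mc C:f_\beta(\alpha)=i\text{ for all }\alpha<\beta\text{ in }F\},\]
ordered by $\supseteq$. The pairs $(\{\alpha\},\{\alpha\})$ form an uncountable antichain in $\mc Q_0\times\mc Q_1$. So we reach a contradiction once we show that each $\mc Q_i$ is ccc.

An uncountable subset of $\mc Q_i$ contains an uncountable $\Delta$-system $\{R\cup a:a\in X\}$, where the members of $X$ are non-empty, pairwise disjoint and above $R$. By Lemma \ref{lem rich} and (L1), there are $\mc B\in\mathbb F$ and an uncountable $\mc B'\subseteq\mc B\cap\mc T_X$ whose members have a common length $N$.

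For $B\in\mc B'$, write $\mu_B=\min s(B)$. Let $h(B)$ be the set of those $A\in\mc B'\up\mu_B$ for which one of the following statements fails.
\begin{enumerate}
\item $f_{\mu_B}$ splits $A$.
\item $f_\beta\up s(A)=f_{\mu_B}\up s(A)$ for all $\beta\in s(B)$.
\end{enumerate}
By Lemma \ref{lem coherent}, $h(B)$ is finite. By the free set lemma, there is an uncountable $\mc B''\subseteq\mc B'$ such that $A\notin h(B)$ for all $A,B\in\mc B''$.

For $B\in\mc B''$ and $j<N$, choose a lower bound $q^B_j$ of $\{p_\alpha:\alpha\in R\cup a^B_j\}$. By $C(\omega_1)$, the poset $\pp^N$ is ccc. So there are $A,B\in\mc B''$, with $s(A)$ below $s(B)$, such that $q^A_j$ and $q^B_j$ are compatible for every $j<N$. By (1), choose $j$ such that $f_{\mu_B}$ is constantly $i$ on $a^A_j$. By (2), $f_\beta(\alpha)=i$ for all $\alpha\in a^A_j$ and $\beta\in a^B_j$. Hence $R\cup a^A_j\cup a^B_j\in\mc Q_i$, and two distinct members of the $\Delta$-system are compatible.
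\end{proof}

\section{Laminar Kurepa families in ccc extensions of $L$}

\subsection{Preservation}

The following argument is the one used for thin Kurepa families in \cite{PengCH}.

\begin{lem}\label{lem preserve}
A laminar Kurepa family remains one in every ccc forcing extension.
\end{lem}
\begin{proof}
(L2) and (L3) are clearly preserved. Suppose $r$ forces that $\dot{\mc T}$ is rich. Let $\mc T$ be the set of blocks $B$ such that some $r_B\leq r$ forces $B\in\dot{\mc T}$. Then $\mc T$ is rich in the ground model. So $\mc B\cap\mc T$ is uncountable for some $\mc B\in\mathbb F$. By the ccc, some $r'\leq r$ forces that $r_B$ is in the generic filter for uncountably many $B\in\mc B\cap\mc T$. Then $r'$ forces that $\mc B\cap\dot{\mc T}$ is uncountable.
\end{proof}

\subsection{The construction in $L$}

\begin{prop}\label{prop L}
If $V=L$, then there is a laminar Kurepa family.
\end{prop}

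Assume $V=L$ in this subsection. We use condensation as in Jensen's proof of $\diamondsuit^+$ (see \cite{Kunen}). For each limit ordinal $\lambda$ with $\omega\leq\lambda\leq\omega_1$, we define
\[u_\xi=(\mc T_\xi,e_\xi,\theta_\xi,C_\xi,\mc B_\xi)\]
by recursion on $\xi<|\lambda|^+$.
\begin{enumerate}[(a)]
\item $\mc T_\xi$ is the $<_L$-least set of blocks supported in $\lambda$ that differs from all $\mc T_\eta$, $\eta<\xi$. The map $e_\xi$ is the $<_L$-least surjection from $\lambda$ onto $\xi+1$.
\item For $\delta<\lambda$, $B_\xi(\delta)$ is the $<_L$-least $B\in\mc T_\xi$, if there is one, such that $\delta<\min s(B)$ and for every $\eta\in e_\xi[\delta]\cap\xi$,
\begin{itemize}
\item[(b1)] $C_\eta$ meets the interval $(\delta,\min s(B))$;
\item[(b2)] if $A\in\mc B_\eta$ and $s(A)$ meets a cell of $B$, then $s(A)$ is contained in that cell.
\end{itemize}
\item With $z_\xi=(\lambda,\langle u_\eta:\eta<\xi\rangle,\mc T_\xi,e_\xi)$, the ordinal $\theta_\xi$ is the least $\theta$ such that $z_\xi\in L_\theta$ and $L_\theta\models\mathrm{ZF}^-$.
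\item $H_\xi(\delta)$ is the set of elements definable in $L_{\theta_\xi}$ from $z_\xi$ and ordinals below $\delta$, and $C_\xi=\{\delta<\lambda:H_\xi(\delta)\cap\lambda=\delta\}$.
\item $\mc B_\xi=\{B_\xi(\delta):\delta\in C_\xi\text{ and }B_\xi(\delta)\text{ is defined}\}$.
\end{enumerate}
For countable $\lambda$ we add a superscript $\lambda$. Symbols without a superscript will refer to $\lambda=\omega_1$. We show that $\mathbb F=\{\mc B_\xi:\xi<\omega_2\}$ is a laminar Kurepa family.

A level $L_\theta$ satisfying $\mathrm{ZF}^-$ is an initial segment of $<_L$. It correctly computes $<_L$, the earlier levels, and their satisfaction relations. So the statement that $z$ has the form $z^\lambda_\xi$ is absolute to any such level containing $z$, and so is the definition of $B^\lambda_\xi(\delta)$ from $z$ and $\delta$.

Each $H_\xi(\delta)$ is an elementary submodel of $L_{\theta_\xi}$, and $C_\xi$ is a club in $\omega_1$. If $\delta<\delta'$ and $B_\xi(\delta)$ is defined, then it belongs to $H_\xi(\delta')$. Therefore
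\begin{enumerate}[(I)]\setcounter{enumi}{1}
\item for $\delta\in C_\xi$, the support of $B_\xi(\delta)$ lies strictly between $\delta$ and the next point of $C_\xi$.
\end{enumerate}
In particular, $\mc B_\xi$ is non-overlapping.

\begin{lem}\label{lem L1}
$\mathbb F$ satisfies {\rm (L1)}.
\end{lem}
\begin{proof}
The sets of blocks have order type $\omega_2$ under $<_L$. So a given rich set equals some $\mc T_\xi$. It suffices to show that $B_\xi(\delta)$ is defined for every $\delta<\omega_1$, since $\mc B_\xi$ is then an uncountable subset of $\mc T_\xi$.

Let $I=e_\xi[\delta]\cap\xi$, a countable set. Choose a countable $\gamma>\delta$ that is a limit point of $C_\eta$ for all $\eta\in I$, and such that $\eta\in e_{\eta'}[\gamma]$ for all $\eta<\eta'$ in $I$. Let $\mc L$ consist of the blocks $B_\eta(\epsilon)$ with $\eta\in I$ and $\epsilon\in C_\eta\setminus\gamma$. By (II), their supports lie above $\gamma$, while the other members of $\bigcup_{\eta\in I}\mc B_\eta$ are supported below $\gamma$. By (b2), $\mc L$ is laminar.

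Suppose that $\eta<\eta'$ and that $\beta$ lies in the supports of both $B_\eta(\epsilon)$ and $B_{\eta'}(\epsilon')$ from $\mc L$. By (b1), $C_\eta$ meets $(\epsilon',\beta)$. By (II), $\epsilon=\max(C_\eta\cap\beta)$. So $\epsilon>\epsilon'$. An infinite subset of $I$ contains an increasing $\omega$-sequence, and there is no infinite decreasing sequence of ordinals. Hence each $\beta$ lies in the supports of only finitely many members of $\mc L$.

Thus every support from $\mc L$ is contained in a maximal one. The maximal supports, together with the singletons of the remaining points, partition $\omega_1\setminus\gamma$ into finite pieces. By richness, some $B\in\mc T_\xi$ has cells that are unions of pieces. This $B$ satisfies (b2). It satisfies (b1) because $\min s(B)\geq\gamma$.
\end{proof}

\begin{lem}\label{lem condense}
For every $\alpha<\omega_1$, there is $\nu<\omega_1$ such that whenever $\alpha\in C_\xi$, we have $C_\xi\cap\alpha=C^\alpha_{\bar\xi}$ and $\mc B_\xi\up\alpha=\mc B^\alpha_{\bar\xi}$ for some $\bar\xi<\nu$.
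\end{lem}
\begin{proof}
Choose $\nu<\omega_1$ such that $\alpha$ is countable in $L_\nu$. Suppose $\alpha\in C_\xi$. Let $\pi:H_\xi(\alpha)\ra L_{\bar\theta}$ be the transitive collapse, and let $\bar\xi=\pi(\xi)$. Then $\pi(\omega_1)=\alpha$, so $\alpha$ is uncountable in $L_{\bar\theta}$. Hence $\bar\xi<\bar\theta<\nu$.

By elementarity and absoluteness, $\pi(z_\xi)=z^\alpha_{\bar\xi}$. By elementarity again, $L_{\bar\theta}$ satisfies $\mathrm{ZF}^-$, and no earlier level containing $z^\alpha_{\bar\xi}$ does. So $\bar\theta=\theta^\alpha_{\bar\xi}$. It follows that $\pi[H_\xi(\delta)]=H^\alpha_{\bar\xi}(\delta)$ for $\delta<\alpha$. As $\pi$ fixes the ordinals below $\alpha$, we get $C^\alpha_{\bar\xi}=C_\xi\cap\alpha$.

Likewise, for $\delta<\alpha$, the block $B^\alpha_{\bar\xi}(\delta)$ is defined iff $B_\xi(\delta)$ is, and then $B^\alpha_{\bar\xi}(\delta)=\pi(B_\xi(\delta))=B_\xi(\delta)$. Together with (II), this gives $\mc B^\alpha_{\bar\xi}=\mc B_\xi\up\alpha$.
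\end{proof}

\begin{proof}[Proof of Proposition \ref{prop L}]
(L1) is Lemma \ref{lem L1}. If the supports from $\mc B_\xi\up\alpha$ are cofinal in a limit ordinal $\alpha$, then by (II), $\alpha$ is a limit point of $C_\xi$. So $\alpha\in C_\xi$, and (L2) follows from Lemma \ref{lem condense}.

For (L3), let $\mc A\neq\mc A'$ be in $\mathbb F_\alpha$; the case $\mc A=\mc A'$ is trivial. Write $\mc A=\mc B^\alpha_\eta$ and $\mc A'=\mc B^\alpha_{\eta'}$ as in Lemma \ref{lem condense}, say with $\eta<\eta'$. Then $C^\alpha_{\eta'}$ is cofinal in $\alpha$. Choose $\gamma\in C^\alpha_{\eta'}$ with $\eta\in e^\alpha_{\eta'}[\gamma]$. By (II), each member of $\mc A'$ supported in $\alpha\setminus\gamma$ is $B^\alpha_{\eta'}(\delta)$ for some $\delta\geq\gamma$. Now (b2), in the recursion for $\lambda=\alpha$, shows that $\gamma$ witnesses (L3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm L}]
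By Proposition \ref{prop L} and Lemma \ref{lem preserve}, every ccc extension of $L$ has a laminar Kurepa family. Apply Theorem \ref{thm LK}. The second assertion follows because $\MA_{\omega_1}\Rightarrow\ms K_2\Rightarrow C(\omega_1)$.
\end{proof}

\section{Closing remarks}

Another proposed way to separate $\ms K_2$ from $\MA_{\omega_1}$ is to force with a coherent Suslin tree $S$ over a model of a strong forcing axiom. In \cite[Question 1]{PengCH}, Peng asks among other things whether PFA$(S)[S]$ implies $\ms K_2$. Call a tree $S\subseteq2^{<\omega_1}$ \emph{complete coherent} if each of its levels is a single $=^*$-class. For these trees, Feferman's symmetry argument \cite{Feferman} gives a negative answer, whatever the ground model.

\begin{prop}
A complete coherent Suslin tree $S$ forces the failure of $C(\omega_1)$.
\end{prop}
\begin{proof}
We use a theorem of Todorcevic \cite[Section 4.1]{T07}. Let $T$ be a coherent Aronszajn tree, and for $X\subseteq T$ let $\Delta(X)$ be the set of first points of difference of incomparable members of $X$. Under $C(\omega_1)$, the sets $\Delta(X)$ with $X$ uncountable generate a uniform ultrafilter $\mc U(T)$ on $\omega_1$.

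In the ground model, let $T$ be the tree of restrictions of a coherent sequence of injections from the countable ordinals into $\omega$. It stays Aronszajn as long as $\omega_1$ is preserved. Fix $x_\delta$ on the $\delta$th level of $S$ for each $\delta$. For a generic branch $g\in2^{\omega_1}$, let $A(g)$ be the set of $\delta$ such that $g\up\delta$ and $x_\delta$ differ at an even number of places.

Suppose that some $s\subseteq g$ forces $C(\omega_1)$. Extending $s$, we may assume that it decides whether $A(\dot g)\in\mc U(T)$. Change $g$ at one ordinal $\xi\notin\operatorname{dom}(s)$ to get $g'$. Then $g'$ is a generic branch through $s$ and $V[g']=V[g]$. So $A(g)\in\mc U(T)$ iff $A(g')\in\mc U(T)$. But these two sets are complementary above $\xi$, a contradiction.
\end{proof}

By Theorem \ref{thm LK}, a model of $C(\omega_1)+\neg\MA_{\omega_1}$ cannot contain a laminar Kurepa family. We do not know whether there is such a model. By Theorem \ref{thm main}, part (c) of \cite[Question 1]{Peng} is equivalent to the following question.

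\begin{question}
Does a triple gap of size $\omega_1$ always yield a ccc poset of size $\omega_1$ that is not $\sigma$-linked?
\end{question}

For $\kappa>\omega_1$, Theorem \ref{thm main} assumes countable decompositions. Our proof does not show that single large 3-linked subsets are enough.

\begin{question}
Assume $\MA_{\omega_1}$, and assume that every set of $\omega_2$ conditions in a ccc poset has a 3-linked subset of size $\omega_2$. Does $\MA_{\omega_2}$ follow?
\end{question}

\end{document}
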